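\documentclass[aps,prd,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{{\cal S}}
\newcommand{\vr}{v_{\rm rel}}
\newcommand{\erfc}{\mathop{\rm erfc}}
\newcommand{\erf}{\mathop{\rm erf}}

\begin{document}

\title{The last mass window for scalar singlet dark matter with a Higgs-like dilaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which masses remain allowed for a thermal scalar singlet $S$ that obtains its mass from a
125~GeV Higgs-like dilaton $\sigma$. A tree-level analysis cannot decide this, because dilaton exchange
produces a Sommerfeld resonance near $m_S=540$~GeV that strongly depletes the relic. We prove an upper
bound on the Yukawa Sommerfeld factor that holds through this resonance, and combine it with unitarity,
the LZ limit and the invisible Higgs width. When the dilaton--gluon coupling has the Standard Model sign,
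every mass from 10~GeV to the 1.2~TeV unitarity limit is excluded except
$-0.01~{\rm GeV}<m_S-m_\sigma/2<0.15$~GeV. This holds for subdominant relics and for every allowed
dilaton self coupling, although the proven margin near the resonance is small. We exhibit an allowed
point in the window. A negative gluon coupling does not give the blind spot suggested earlier. For that
sign the window extends to $0.3$~GeV, and the only other range we leave undecided is 450--950~GeV.
\end{abstract}

\maketitle

\section{Introduction}

The scalar discovered at the LHC couples to other particles in proportion to their masses. A Higgs boson
does so, and so does a dilaton, the pseudo-Goldstone boson of spontaneously broken scale invariance. If
the scale $f$ of this breaking is close to the electroweak scale $v$, the two are hard to tell
apart~\cite{GGS,BCHST}. The differences lie in the self coupling and in the couplings to gluons and
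photons.

Dark matter (DM) offers another test. A stable composite of the conformal sector also couples to the
dilaton through its mass, so its abundance and its scattering rate are
predicted~\cite{Bai,Blum,Efrati}. Campbell, Godfrey and de la Puente~\cite{CGP} studied a scalar singlet
$S$ coupled to a 125~GeV dilaton. They found that a small mass region above $m_\sigma/2$ survived, that a
large self coupling opened a second region at 125--300~GeV, and that a negative gluon coupling evaded
direct detection at most masses. They noted that heavy singlets require a Sommerfeld factor, but did not
include it.

For Standard Model (SM) values of the couplings, this model is one curve in the parameter space of the
Higgs-portal singlet~\cite{Cline,GAMBIT}. That theory has been confronted with the LZ limit~\cite{LZ} at
next-to-leading order~\cite{EH}, and with the measured Higgs self coupling~\cite{Luo}. These studies do
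not settle the dilaton model. They keep the SM tree-level Higgs couplings, and they omit the Sommerfeld
effect, which is negligible when the singlet is all of the DM~\cite{EH}. The dilaton model lies at much
larger coupling. Near $m_S=540$~GeV the tree-level signal is about 60 times the LZ limit, and we estimate
that the Sommerfeld effect removes all but a factor of about two of this excess.

In this paper we bound the signal from below over the whole mass range
$10~{\rm GeV}\le m_S\le\sqrt{8\pi}f$ considered in Ref.~\cite{CGP}, with the Sommerfeld effect included.
Under the assumptions stated in Sections II--IV, a positive gluon coupling requires
\begin{equation}
-0.01~{\rm GeV}<m_S-m_\sigma/2<0.15~{\rm GeV}. \label{eq:main}
\end{equation}
The new tool is an inequality for the exact Yukawa Sommerfeld factor, Eq.~(\ref{eq:Sb}). It takes the
place of the usual Hulth\'en approximation~\cite{Cassel,Slatyer} and does not require the position of the
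resonance to be known. The analysis is analytic, and no parameter scan is used.

Section II defines the model and Section III fixes the ranges of its couplings. In Section IV we bound
the relic abundance and the direct detection signal. Section V treats the invisible width, shows that the
window is not empty, and comments on the self coupling. We summarize in Section VI. The appendices
contain the cross sections and the proofs of the inequalities.

\section{A Higgs-like Dilaton Coupled to a Stable Singlet}

\subsection{The Lagrangian}

We use the canonically normalized field $\chi=f+\sigma$ and define $\epsilon=v/f$. The fermion anomalous
dimensions are set to zero, as in the fit of Ref.~\cite{CGP}. The relevant terms are
\begin{align}
{\cal L}\supset{}&-\frac12m_\sigma^2\sigma^2-\frac{\lambda}{3!}\frac{m_\sigma^2}{f}\sigma^3
+\frac{\chi^2}{f^2}\Big(m_W^2W^+_\mu W^{-\mu}+\frac12m_Z^2Z_\mu Z^\mu-\frac12m_S^2S^2\Big)
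-\frac{\chi}{f}\sum_\psi m_\psi\bar\psi\psi \nonumber\\
&+\frac{\sigma}{8\pi f}\big(\alpha_s\hat c_{gg}G_{\mu\nu}G^{\mu\nu}
+\alpha_{\rm EM}\hat c_{\gamma\gamma}F_{\mu\nu}F^{\mu\nu}\big)-\lambda_SS^4 .
\end{align}
The SM self coupling corresponds to $\lambda=3$. The gluon coupling measured at the LHC includes the top
loop, $c_{gg}=\hat c_{gg}+2/3$, and we write $\kappa_g=\frac32c_{gg}$. We take $v=246.2$~GeV and
$m_\sigma=125.2$~GeV. In numerical formulas dimensionful quantities are in powers of GeV unless a unit is
shown.

\subsection{Dilaton Exchange Between Singlets}

The $\sigma SS$ vertex is $2m_S^2/f$. It generates the potential $-\alpha e^{-m_\sigma r}/r$ with
$\alpha=m_S^2/4\pi f^2$. We define
\begin{equation}
a=\alpha m_S,\qquad b=\frac{a}{m_\sigma}=\epsilon^2\Big(\frac{m_S}{456.9}\Big)^3 .\label{eq:b}
\end{equation}
The first bound state appears at $b=1.68$~\cite{Cassel}, that is at $m_S\simeq540$~GeV.

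Let $\cS(k)$ be the $s$-wave Sommerfeld factor at relative momentum $k=m_S\vr/2$. In
Appendix~\ref{app:S} we prove that, for all $k>0$,
\begin{align}
\cS(k)&\le\cS_0\equiv\big(1-b+0.3068\,b^2-0.0453\,b^3\big)^{-2} &&\text{if } b\le1.2,\label{eq:Sa}\\
\cS(k)&\le\Big(1+\frac{a}{2k}\Big)^2\exp\Big(\frac{2a}{a+2k}\Big)\le3+\frac{2a^2}{k^2}
&&\text{if } b\le\frac{2}{\ln2}=2.885 .\label{eq:Sb}
\end{align}
For comparison, the Hulth\'en approximation gives $\cS\simeq3+a^2/k^2$ at small $k$ on the first
resonance.

Unitarity limits the inelastic $s$-wave cross section of identical particles to
$\sigma_U=2\pi/k^2$~\cite{GK,FP}. Let $\sigma_0$ be the tree-level $s$-wave cross section. When
annihilation is resummed as a short-range absorptive interaction, the result obeys~\cite{BSS,FP}
\begin{equation}
\sigma_{\ell=0}\le\sigma_U\frac{4z}{(1+z)^2},\qquad z=\frac{\sigma_0\cS}{4\sigma_U}.\label{eq:unit}
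\end{equation}
In particular $\sigma_{\ell=0}\le\sigma_0\cS$.

We work in the usual leading approximation. The $s$ wave is resummed in this way, higher waves are taken
at tree level, and short-range elastic scattering, including $\lambda_S$, is neglected. For $b\le2.8$ we
also neglect bound-state formation. There the binding energy is below $a^2/4m_S<50$~GeV, which is too
small to supply a real dilaton. For $b>2.8$ we use only $\sigma_{\ell=0}\le\sigma_U$, which covers every
$s$-wave process.

\section{Couplings Allowed by the Higgs Data}

We keep the electroweak precision bound $\epsilon\ge0.98$ used in Ref.~\cite{CGP}. The gluon fusion rate,
which scales as $\epsilon^2\kappa_g^2$, now agrees with the SM to about 8\%~\cite{ATLAS,CMS}. The ATLAS
and CMS combination for Higgs pairs gives $-0.71<\epsilon\lambda/3<6.1$ at 95\% CL, with the other
couplings at their SM values~\cite{HH}. We therefore allow
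\begin{equation}
0.98\le\epsilon\le1,\qquad 0.85\le|\kappa_g|\le1.15,\qquad -3\le\lambda\le19 .\label{eq:range}
\end{equation}
The last interval contains the range $2<\lambda\le4\pi$ of Ref.~\cite{CGP}. The photon coupling
contributes less than 1\% to any width that we need.

Let $\Gamma(\sqrt s)$ be the width into SM particles of a dilaton of mass $\sqrt s$, and define
$n(s)=32\pi f^2\Gamma(\sqrt s)/s^{3/2}$. Rescaling the tabulated SM widths~\cite{YR} over the range
(\ref{eq:range}) gives $\Gamma(m_\sigma)\le4.3\,\epsilon^2$~MeV. It also gives
$\Gamma\le10^{-4}\sqrt s$ for $20\le\sqrt s\le100$, and
\begin{equation}
n\le0.015\quad(m_\sigma\le\sqrt s\le130),\qquad n\le0.033\quad(130\le\sqrt s\le150),\qquad
n\le3.6\quad(\sqrt s\ge150).\label{eq:n}
\end{equation}
Above $2m_\sigma$ the last bound follows from the tree-level expression (\ref{eq:ntree}).

\section{Dark Matter}

We assume a standard radiation-dominated history with $S$ initially in equilibrium. We do not require $S$
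to be all of the DM. Its fraction $\xi=\Omega_S/\Omega_{\rm DM}$ is taken to be the same locally as in
the universe as a whole.

\subsection{Relic Abundance}

The ratio $Y$ of the number density to the entropy density obeys~\cite{GG}
\begin{equation}
\frac{dY}{dT}=C\,g_*^{1/2}\langle\sigma\vr\rangle\,(Y^2-Y_{\rm eq}^2),\qquad
C=\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}=3.226\times10^{18}.\label{eq:boltz}
\end{equation}
With $\Omega_{\rm DM}h^2=0.120$~\cite{Planck}, its present value $Y_0$ gives
$\xi=2.287\times10^9\,m_SY_0$.

Since $Y_{\rm eq}$ decreases with time, $Y$ never falls below it. Dropping $Y_{\rm eq}^2$ below any
temperature $T_1=m_S/x_1$ and integrating, we obtain the familiar freeze-out formula as an inequality:
\begin{equation}
\frac1{Y_0}\le\frac{h_{\rm eff}\,e^{x_1}}{0.1447\,x_1^{3/2}}
+C\int_0^{T_1}dT\,g_*^{1/2}\langle\sigma\vr\rangle .\label{eq:Y}
\end{equation}
The first term bounds $1/Y_{\rm eq}(T_1)$. From the SM equation of state~\cite{Borsanyi} we take
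$g_*^{1/2}\le9.6$ for $T\le20$~GeV. For $T\le60$~GeV we take $g_*^{1/2}\le10.3$ and
$h_{\rm eff}\le100$. We apply Eq.~(\ref{eq:Y}) in three mass ranges.

\emph{Masses from 10 to 19 GeV.} Take $x_1=20$. Equation~(\ref{eq:schan}) gives
$\sigma\vr<5.4\times10^{-11}$ for $\sqrt s\le100$. Higher energies carry a Boltzmann factor below
$e^{-65}$, so $\langle\sigma\vr\rangle<6\times10^{-11}$. Then $1/Y_0<5.6\times10^9$ and $\xi>4$. These
masses are excluded.

\emph{Masses from $m_\sigma/2$ to 480 GeV.} Appendix~\ref{app:xs} shows that the tree-level cross section
satisfies
\begin{equation}
\sigma\vr\le\frac{m_S^2}{16\pi f^4}\,\bar N \label{eq:Nbar}
\end{equation}
at every energy, with $\bar N$ given in Table~\ref{tab:R}. Taking $x_1=28$ and using Eq.~(\ref{eq:Sa}),
we find
\begin{equation}
1/Y_0\le6.75\times10^{12}+5.99\times10^6\,\epsilon^4m_S^3\,\cS_0\bar N .\label{eq:Ymid}
\end{equation}
Only the largest value of $\sigma\vr$ enters. This bound therefore holds for any momentum distribution of
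$S$ below $T_1$. It is unaffected by kinetic decoupling at those temperatures, an effect that can be
large near the pole~\cite{Binder}.

\emph{Masses above 480 GeV.} Here we assume kinetic equilibrium and use the nonrelativistic Maxwell
distribution. Exchanging the integrals over $T$ and $k$ gives
\begin{equation}
\int_0^{T_1}dT\,\langle\sigma\vr\rangle=\frac4{m_S}\int_0^\infty dk\,k\,\sigma\vr\,\erfc(k/k_1),
\qquad k_1=\sqrt{m_ST_1}.\label{eq:erfc}
\end{equation}
The $s$ wave contributes $16\sqrt\pi\,k_1\Phi_0/m_S^2$, where
\begin{equation}
\Phi_0=\sqrt\pi\int_0^\infty dt\,\erfc(t)\,\frac{\sigma_{\ell=0}}{\sigma_U}\bigg|_{k=k_1t}\le1 .
\label{eq:Phi0}
\end{equation}
Higher waves occur only in $SS\to\sigma\sigma$. We bound them by the whole cross section of that channel,
$\sigma\vr\le1.26\,m_S^2/16\pi f^4$ (Appendix~\ref{app:xs}). With $x_1=34$, Eq.~(\ref{eq:Y}) becomes
\begin{equation}
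\frac1{Y_0}\le1.5064\times10^{20}\,\frac{\bar g}{9.6}\,\frac{\Phi}{m_S},\qquad
\Phi=\Phi_0+3.94\times10^{-6}\epsilon^2b\,m_S+1.36\times10^{-5}m_S .\label{eq:Yheavy}
\end{equation}
Here $\bar g$ is the upper bound on $g_*^{1/2}$. The last two terms of $\Phi$ come from the higher waves
and from $1/Y_{\rm eq}(T_1)$.

For $b\le2.8$, which implies $m_S<653$~GeV and $\bar g=9.6$, we insert Eqs.~(\ref{eq:Sb}) and
(\ref{eq:unit}) into $\Phi_0$. The integral is bounded in Appendix~\ref{app:int}, with the result
\begin{equation}
\Phi\le0.425\,\epsilon\,b\qquad(m_S\ge480~{\rm GeV},\ b\le2.8).\label{eq:Phires}
\end{equation}
For any $b$, the bounds $\Phi_0\le1$ and $m_S\le\sqrt{8\pi}f<1260$~GeV give
\begin{equation}
\Phi\le1.018+0.005\,b .\label{eq:Phiunit}
\end{equation}

\subsection{Direct Detection}

Dilaton exchange gives the spin-independent cross section
\begin{equation}
\sigma_{\rm SI}=\frac{f_N^2\,m_N^4\,m_S^4}{\pi f^4m_\sigma^4\,(m_S+m_N)^2},\label{eq:SI}
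\end{equation}
where $m_N=0.939$~GeV and the dilaton--nucleon coupling is $f_Nm_N/f$.

The dependence of $f_N$ on $\kappa_g$ needs care. Charm and bottom quarks are light at the scale
$m_\sigma$ and hardly contribute to the coupling measured at the LHC. They are heavy at the scale of the
nucleon, where each adds $2/3$ to $c_{gg}$. The trace anomaly gives
$\langle N|\frac{\alpha_s}{8\pi}G^2|N\rangle=-\frac19m_N(1-f_l)$, where $f_l$ is the light-quark fraction
of the nucleon mass~\cite{SVZ}. Hence
\begin{equation}
f_N=f_l+\frac2{27}(1-f_l)(2+\kappa_g)=0.308+0.066\,(\kappa_g-1).\label{eq:fN}
\end{equation}
We have fixed $f_l=0.11$ to reproduce the SM value $f_N=0.308(18)$ of Ref.~\cite{Hof}.

Reference~\cite{CGP} multiplied all three heavy-quark terms by $\kappa_g$, which puts a zero of $f_N$ at
$\kappa_g\simeq-0.5$. In Eq.~(\ref{eq:fN}) the zero lies at $\kappa_g\simeq-3.7$, far outside the allowed
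range. We have $f_N\ge0.298$ for $\kappa_g>0$ and $f_N\ge0.166$ for $\kappa_g<0$.

For $m_S>60$~GeV we represent the 90\% CL limit of LZ~\cite{LZ} by
\begin{equation}
\sigma_{\rm LZ}=3\times10^{-50}\,\bar m~{\rm cm}^2,\qquad\bar m=\max(m_S,150).\label{eq:LZ}
\end{equation}
The linear part is the usual high-mass form of the limit (see for example Ref.~\cite{Bernal}). The flat
part is twice the published minimum of $2.2\times10^{-48}~{\rm cm}^2$. A point is excluded if
\begin{equation}
R\equiv\frac{\xi\,\sigma_{\rm SI}}{\sigma_{\rm LZ}}
=8.135\times10^{12}\,\epsilon^4f_N^2\,\frac{m_S^2}{(m_S+m_N)^2}\,\frac{m_S^3\,Y_0}{\bar m}>1 .
\label{eq:R}
\end{equation}

Below 480~GeV, Eq.~(\ref{eq:Ymid}) gives
\begin{equation}
\frac1R\le\frac{\bar m}{f_N^2}\Big(7.6\times10^{-7}\,\cS_0\bar N+\frac{0.93}{m_S^3}\Big).\label{eq:Rmid}
\end{equation}
In Table~\ref{tab:R} each factor is evaluated at the least favorable end of the mass interval. Masses
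from 62.75 to 480~GeV are excluded for $\kappa_g>0$. Masses from 62.9 to 450~GeV are excluded for
$\kappa_g<0$.

\begin{table}[h]
\caption{Upper bounds $\bar N$ and $\cS_0$, and the resulting lower bounds on $R$, for all couplings in
the range (\ref{eq:range}). Here $m_\sigma/2=62.6$~GeV. A dash means that the bound is below
one.\label{tab:R}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$m_S$ (GeV) & $\bar N$ & $\cS_0$ & $R$ for $\kappa_g>0$ & $R$ for $\kappa_g<0$\\ \hline
62.75--62.9 & 660 & 1.01 & 1.1 & --\\
62.9--65    & 170 & 1.01 & 4.4 & 1.3\\
65--250     & 61  & 1.41 & 5.1 & 1.6\\
250--400    & 6.4 & 4.9  & 9.2 & 2.8\\
400--450    & 5.2 & 12.4 & 4.0 & 1.2\\
450--480    & 5.2 & 31   & 1.5 & --\\
\end{tabular}
\end{ruledtabular}
\end{table}

Above 480~GeV, Eqs.~(\ref{eq:b}), (\ref{eq:Yheavy}) and (\ref{eq:R}) give
\begin{equation}
R\ge5.13\,\epsilon^2f_N^2\,\frac{9.6}{\bar g}\,\frac b\Phi .\label{eq:Rheavy}
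\end{equation}
Take first $\kappa_g>0$. For $b\le2.8$, a range that contains the first resonance,
Eq.~(\ref{eq:Phires}) gives $R\ge1.05$. For SM couplings this becomes $R\ge1.14$. For $b\ge2.8$,
Eq.~(\ref{eq:Phiunit}) with $\bar g=10.3$ gives $R\ge1.10$. Thus every mass from 480~GeV to
$\sqrt{8\pi}f$ is excluded. For $\kappa_g<0$, Eq.~(\ref{eq:Phiunit}) gives $R>1$ for $m_S\ge950$~GeV.

The proven margin between 480 and about 700~GeV is small. It is comparable to the 12\% uncertainty of
$f_N^2$ and to the accuracy of Eq.~(\ref{eq:LZ}). Corrections to the leading approximation may also
matter, since $\alpha\simeq0.4$ on the resonance. Part of the smallness comes from our inequalities. As
an estimate, not a bound, using the Hulth\'en form $3+a^2/k^2$ at $b=1.68$ in Appendix~\ref{app:int}
gives $R\simeq1.6$ for SM couplings.

Two statements for $\kappa_g>0$ need no knowledge of the $s$-wave dynamics. First, $\Phi_0\le1$ alone
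gives $R\ge0.47$ for all $m_S\ge480$~GeV. A limit 2.2 times stronger than Eq.~(\ref{eq:LZ}) would
therefore exclude this range for any $\lambda_S$ and any correction to the $s$ wave. Second, for
$b\ge2.8$ the present exclusion survives even if the higher-wave term in Eq.~(\ref{eq:Yheavy}) is
multiplied by 15.

The same argument covers the strongly Sommerfeld-enhanced region of the ordinary Higgs-portal singlet.
Set $\epsilon=\kappa_g=1$ and $\lambda=3$, and let only a fraction $y\le1$ of $m_S^2$ come from the Higgs
field. Then $\sigma_{\rm SI}$, $b$ and our bounds on the tree-level cross sections all acquire a factor
$y^2$. Written in terms of $b$ and $m_S$, the function $\Phi$ and Eqs.~(\ref{eq:Rheavy}) and
(\ref{eq:Phiexp}) are unchanged.

Suppose that $m_S\le2$~TeV and $1.2\le b\le2.8$, so that $1\le y^{-2/3}<4.2$. Equation~(\ref{eq:Phiexp})
gives $\Phi/b\le0.388\,y^{1/4}+0.037\,y^{-2/3}$. This is convex in $y^{-2/3}$ and is at most $0.425$ at
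both ends of the interval. For $b\ge2.8$, unitarity gives $\Phi/b<0.38$. With $\bar g=10.3$ we conclude
that $R\ge1.06$ whenever $b\ge1.2$ and $m_S\le2$~TeV.

\section{Other Higgs Properties}

\subsection{Invisible Dilaton Width}

For $m_S<m_\sigma/2$ the dilaton decays invisibly, with
\begin{equation}
\Gamma_{\rm inv}=\frac{m_S^4}{8\pi f^2m_\sigma}\sqrt{1-\frac{4m_S^2}{m_\sigma^2}} .
\end{equation}
This function of $m_S$ has a single maximum. It equals $0.65\,\epsilon^2$~MeV at 19~GeV and
$1.4\,\epsilon^2$~MeV at $m_\sigma/2-0.01$~GeV. Between these masses the branching ratio is at least
$0.13$, above the ATLAS limit of $0.107$~\cite{Inv}. Together with Section IV, this establishes
Eq.~(\ref{eq:main}).

We now show that these constraints do not close the window. Within a few widths of threshold one must use
a running width~\cite{Heisig}. Take $\epsilon=\kappa_g=1$, $\Gamma=4.1$~MeV and
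$\delta\equiv2m_S-m_\sigma=\Gamma/2$. With $E=\sqrt s-2m_S$, the invisible width is
$\Gamma_{\rm inv}(E)=0.0102\sqrt E$. The invisible fraction of the dilaton peak is
\begin{equation}
B_{\rm inv}=\int_0^\infty\frac{dE}{2\pi}\,
\frac{\Gamma_{\rm inv}}{(E+\delta)^2+(\Gamma+\Gamma_{\rm inv})^2/4}
\le\frac{0.0102}{4\sqrt\delta}<0.06 ,\label{eq:Binv}
\end{equation}
which is allowed.

At this point $\sigma\vr$ has the same denominator, with numerator
$m_\sigma\Gamma/8v^2=1.06\times10^{-6}$. To bound the depletion from below, we keep only
$1\le E/{\rm MeV}\le20$ and $1~{\rm MeV}\le T\le1$~GeV. In these ranges
$\Gamma+\Gamma_{\rm inv}\le5.6$~MeV, $g_*^{1/2}\ge3.2$ and $Y_{\rm eq}<10^{-26}$. In kinetic equilibrium
Eq.~(\ref{eq:erfc}) gives
\begin{equation}
\int dT\,\langle\sigma\vr\rangle=2\int dE\,\sigma\vr\Big[\erf\sqrt{E/{\rm MeV}}-\erf\sqrt{E/{\rm GeV}}\Big].
\end{equation}
The bracket exceeds $0.8$, and $\int dE\,\sigma\vr\ge2.3\times10^{-4}$. Integrating
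Eq.~(\ref{eq:boltz}) then gives $1/Y_0\ge3.7\times10^{15}$. Hence $\xi<4\times10^{-5}$ and
$\xi\sigma_{\rm SI}<1.6\times10^{-48}~{\rm cm}^2$, which is below the lowest point of the LZ curve.

The invisible fraction falls only as $\delta^{-1/2}$. Equation~(\ref{eq:Binv}) gives roughly half a
percent at the upper edge of Eq.~(\ref{eq:main}). A measurement at the per-mille level would test the
whole window.

\subsection{The Dilaton Self Coupling}

Reference~\cite{CGP} suggested that a large $\lambda$ could hide a singlet of 125--300~GeV.
Table~\ref{tab:R} shows that this region is now closed for every $\lambda$ in the range (\ref{eq:range}).
The signal exceeds the limit by a factor of at least 5 for $\kappa_g>0$, and at least 1.6 for
$\kappa_g<0$. Inside the window the channel $SS\to\sigma\sigma$ is closed at thermal energies, so the
surviving singlet carries no information on $\lambda$.

\section{Summary}

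We have bounded the direct detection signal of a thermal scalar singlet coupled to a Higgs-like dilaton,
including the Sommerfeld effect of dilaton exchange. For a positive gluon coupling the allowed masses
lie in the interval (\ref{eq:main}), which is $0.16$~GeV wide. The interval contains allowed points. By
Eqs.~(\ref{eq:SI}) and (\ref{eq:LZ}), $S$ can be at most $1.4\times10^{-4}$ of the DM there.

Two limitations remain. Near the first Sommerfeld resonance our exclusion holds in the leading
approximation, with a margin comparable to the uncertainties of the inputs. For a negative gluon
coupling the window extends to $m_\sigma/2+0.3$~GeV, and we have not decided the range 450--950~GeV.
That sign requires a point-like gluon coupling about twice as large as the top loop. The Higgs transverse
momentum spectrum is sensitive to such a coupling~\cite{AP}, but we have not carried out that fit.

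\appendix

\section{Bounds on the $SS$ Annihilation Cross Sections}\label{app:xs}

Let $\beta_i=(1-4m_i^2/s)^{1/2}$. The M\o ller velocity is $\vr=s\beta_S/2E_1E_2$. It is at most
$2\beta_S$, because $s\le4E_1E_2$. Annihilation to SM particles proceeds through the $s$ channel, as in
the singlet model~\cite{Cline}. Dropping the width in the propagator gives
\begin{equation}
2\beta_S\,\sigma(SS\to{\rm SM})\le\frac{8m_S^4}{f^2}\,\frac{\Gamma(\sqrt s)}{\sqrt s\,(s-m_\sigma^2)^2}.
\label{eq:schan}
\end{equation}

The contact, $s$-, $t$- and $u$-channel graphs for $SS\to\sigma\sigma$ add up to $-2m_S^2A/f^2$, where
\begin{equation}
A=1+\lambda q-X,\qquad q=\frac{m_\sigma^2}{s-m_\sigma^2},\qquad
X=\frac{2m_S^2}{m_S^2-t}+\frac{2m_S^2}{m_S^2-u}
=\frac{8m_S^2(s-2m_\sigma^2)}{(s-2m_\sigma^2)^2-s^2\beta_S^2\beta_\sigma^2\cos^2\theta}.
\end{equation}
At $\lambda=3$ this is the known singlet amplitude. It differs from the expression in Ref.~\cite{CGP},
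which uses the field $f\ln(\chi/f)$. In that variable the kinetic term supplies an additional cubic
vertex. The cubic term is also printed there with the opposite sign.

Adding the channels, we have
\begin{equation}
\sigma\vr\le\frac{m_S^4}{4\pi f^4s}\,N(s),\qquad
N(s)=(1+q)^2\,n(s)+\beta_\sigma\langle A^2\rangle\,\Theta(s-4m_\sigma^2),
\end{equation}
where the brackets denote the angular average. Since $s\ge4m_S^2$, Eq.~(\ref{eq:Nbar}) holds for any
$\bar N\ge\sup_sN(s)$.

Setting $\cos^2\theta=0$ and $1$ gives
\begin{equation}
\frac{8m_S^2}{s}\le X\le\frac{2m_S^2(s-2m_\sigma^2)}{m_S^2(s-4m_\sigma^2)+m_\sigma^4}.
\end{equation}
The upper bound is monotonic in $s$ and tends to 2. At threshold it equals $4m_S^2/m_\sigma^2$ if
$m_S\le m_\sigma$, and $4m_S^2/(2m_S^2-m_\sigma^2)$ otherwise. Thus $0\le X\le4$.

For $\sqrt s\ge2m_\sigma$ we have $q\le1/3$. Then $-4\le A\le22/3$ and $N\le61$. Below this threshold
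Eq.~(\ref{eq:n}) gives $N\le40$ for $\sqrt s\ge150$, and $N\le7$ for $130\le\sqrt s\le150$. For
$2m_S\le\sqrt s\le130$ it gives $N\le0.015\,(1-m_\sigma^2/4m_S^2)^{-2}$. These bounds yield the first
three rows of Table~\ref{tab:R}.

For $m_S\ge250$~GeV we have $19q<8m_S^2/s$, so $A\le1$. Evaluating $q$ and the bound on $X$ at
$s=4m_S^2$ gives the following values, which hold for all larger masses.
\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
$m_S\ge$ & $q\le$ & $X\le$ & $A^2\le$\\ \hline
250 & 0.0669  & 2.287  & 2.22\\
400 & 0.0252  & 2.104  & 1.40\\
480 & 0.01731 & 2.0705 & 1.26
\end{tabular}
\end{center}
With $n\le3.6$, the first two lines give $\bar N=6.4$ and $\bar N=5.2$.

For $m_S\ge480$~GeV we use the tree-level expression
\begin{equation}
n=2w(m_W^2/s)+w(m_Z^2/s)+12\frac{m_t^2}{s}\beta_t^3+n',\qquad
w(x)=\sqrt{1-4x}\,(1-4x+12x^2),\label{eq:ntree}
\end{equation}
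where $n'<0.01$ collects the light fermions, gluons and photons. For $x\le1/20$ one has $w(x)\le1-5x$.
Also $(1+q)^{-2}\ge1-2m_\sigma^2/s$ and $5m_W^2>2m_\sigma^2$. The gauge bosons therefore contribute at
most 3 to $N$. The top quark contributes at most $0.41$, so
\begin{equation}
\bar N=4.7\qquad(m_S\ge480~{\rm GeV}).\label{eq:N47}
\end{equation}
In the Higgs-portal case of Section IV\,B one has $A=1+3q-yX$, which also satisfies $A^2\le1.26$.

\section{Bounds on the Sommerfeld Factor}\label{app:S}

Let $U(r)=a\,e^{-m_\sigma r}/r$, and let $u_k$ solve
\begin{equation}
u_k''+(k^2+U)u_k=0,\qquad u_k(0)=0,\qquad u_k'(0)=1 .\label{eq:rad}
\end{equation}
If $u_k\to u_\infty\sin(kr+\delta_0)$ at large $r$, with $u_\infty>0$, then $\cS=(ku_\infty)^{-2}$.

\emph{Proof of Eq.~(\ref{eq:Sa}).} The factor $\cS$ is also the squared modulus of the three-dimensional
scattering wave function at the origin. Since $U>0$ and $|e^{ikr}/r|=1/r$, each term of its Born series
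is bounded in modulus by its value at $k=0$. Below the first binding threshold, $b<1.68$, the series at
$k=0$ converges to $1/u_0'(\infty)$, and $u_0\ge0$. Hence $\cS\le u_0'(\infty)^{-2}$.

Define the positive operator $(Kg)(r)=\int_0^rdr'\,(r-r')U(r')g(r')$. Then $u_0=r-Ku_0$, and iterating
gives $u_0\le r-Kr+K^2r$. Therefore
\begin{equation}
u_0'(\infty)=1-\int_0^\infty Uu_0\,dr\ge1-I_1+I_2-I_3,\qquad I_j=\int_0^\infty U\,K^{j-1}r\;dr .
\end{equation}
We write $e^{-m_\sigma r}/r=m_\sigma\int_1^\infty dt\,e^{-tm_\sigma r}$ and integrate over the radii.
This gives $I_j=b^j\int\prod_{i=1}^jdt_i/t_i^2$ over the region $t_1>1$, $t_{i+1}>t_i+1$. Thus
\begin{equation}
I_1=b,\qquad I_2=(1-\ln2)\,b^2,\qquad I_3=\big(1+\ln2-\tfrac32\ln3\big)\,b^3 ,
\end{equation}
which proves Eq.~(\ref{eq:Sa}).

\emph{Proof of Eq.~(\ref{eq:Sb}).} We start with Sonin's classical amplitude argument~\cite{Szego}. By
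Eq.~(\ref{eq:rad}),
\begin{equation}
\frac{d}{dr}\Big[u_k^2+\frac{u_k'^2}{k^2+U}\Big]=-\frac{U'\,u_k'^2}{(k^2+U)^2}\ge0 .
\end{equation}
The bracket tends to $u_\infty^2$. So $u_\infty\ge u_*$, where $u_*$ is the value of $u_k$ at its first
maximum.

Next we compare $u_0$ with $\psi=re^{-ar/2}$, which satisfies $\psi''+(a/r-a^2/4)\psi=0$. The inequality
$U\le a/r-a^2/4$ is equivalent to $(1-e^{-m_\sigma r})/r\ge a/4$. The left side decreases with $r$, and
at $r=2/a$ the inequality reads $b\le2/\ln2$. It therefore holds on $0<r\le2/a$. On this interval Sturm
comparison gives
\begin{equation}
u_0\ge\psi,\qquad\frac{u_0'}{u_0}\ge\frac{\psi'}{\psi}=\frac1r-\frac a2 .\label{eq:sturm}
\end{equation}

Let $r_k=2/(a+2k)$, the radius at which $\psi'/\psi=k$. We claim that $u_*\ge\psi(r_k)$. Suppose not. By
Eq.~(\ref{eq:sturm}), $u_0$ then rises monotonically to the value $u_*$ at some $\hat r<r_k$, and
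$u_0'(\hat r)>ku_*$.

For $0<p\le u_*$, let $\rho_k(p)$ and $\rho_0(p)$ be the radii at which $u_k$ and $u_0$ first reach the
value $p$. Sturm comparison gives $u_k\le u_0$ up to the first zero of $u_k$. Hence $\rho_k\ge\rho_0$ and
$U(\rho_k)\le U(\rho_0)$. We multiply Eq.~(\ref{eq:rad}) by $2u_k'$ and integrate up to the first
maximum, and we do the same for $u_0$ up to $\hat r$. This gives
\begin{align}
0&=1-k^2u_*^2-2\int_0^{u_*}dp\,p\,U(\rho_k(p))\nonumber\\
&\ge1-k^2u_*^2-2\int_0^{u_*}dp\,p\,U(\rho_0(p))=u_0'(\hat r)^2-k^2u_*^2>0 ,
\end{align}
a contradiction. Therefore $\cS\le[k\psi(r_k)]^{-2}$, which is the first inequality in
Eq.~(\ref{eq:Sb}).

With $x=ar_k\in(0,2)$, the second inequality reads
\begin{equation}
H(x)\equiv2x^2+\tfrac34(2-x)^2-e^x\ge0 .
\end{equation}
The derivative $H'$ is concave, negative at $x=0$ and positive at $x=2$. So $H$ has a single minimum on
this interval. It lies at $x=1.08$, where $H=0.023>0$.

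\section{The Thermal Integral Across the Resonance}\label{app:int}

Equations~(\ref{eq:Sb}), (\ref{eq:unit}) and (\ref{eq:N47}) give
\begin{equation}
z\le\frac{2\eta a^2}{k}+3\eta k,\qquad
\eta=\frac{4.7\,m_S^3}{256\pi^2f^4}=\frac{4.7\,b\,m_\sigma}{64\pi f^2}.
\end{equation}
Define $P(z)=4z/(1+z)^2$ for $z\le1$ and $P(z)=1$ for $z\ge1$. This function is nondecreasing, with slope
at most 4. Hence
\begin{equation}
\sigma_{\ell=0}/\sigma_U\le P(2\eta a^2/k)+12\eta k .
\end{equation}
Since $\int_0^\infty t\erfc(t)\,dt=1/4$, the second term contributes $3\sqrt\pi\,\eta k_1$ to $\Phi_0$.

For the first term we compare the weight $\sqrt\pi\erfc(t)$ with the triangle
$\sqrt\pi\max(0,1-\sqrt\pi\,t/2)$. Both have unit area and the same value at $t=0$. Since $\erfc$ is
convex, the weight minus the triangle changes sign once, from negative to positive. As $P(2\eta a^2/k)$ is
nonincreasing in $k$, replacing the weight by the triangle can only increase the integral. With
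$\zeta=\sqrt\pi\,\eta a^2/k_1<1$, the first term thus contributes at most
\begin{equation}
F(\zeta)=2\int_0^1d\tau\,(1-\tau)P(\zeta/\tau)
=8\zeta(1+2\zeta)\ln\frac{1+\zeta}{2\zeta}-10\zeta+11\zeta^2 .
\end{equation}
Setting $k_1=m_S/\sqrt{34}$ and adding the other terms of Eq.~(\ref{eq:Yheavy}), we obtain
\begin{equation}
\Phi\le F(\zeta)+4.8\times10^{-5}\epsilon^2b\,m_S+1.36\times10^{-5}m_S,\qquad
\zeta=\frac{7.82\,\epsilon^2b^3}{m_S}.\label{eq:Phiexp}
\end{equation}

The ratio $F(\zeta)/\zeta^{3/8}$ has its maximum, $1.775$, at $\zeta\simeq0.085$. By Eq.~(\ref{eq:b}),
$\zeta\le0.0172\,(\epsilon b)^{8/3}$. Therefore $F\le0.388\,\epsilon b$. For $b\le2.8$ the second term of
Eq.~(\ref{eq:Phiexp}) is at most $0.031\,\epsilon b$. For $m_S\ge480$~GeV the third is at most
$0.006\,\epsilon b$. The sum is Eq.~(\ref{eq:Phires}).

\end{document}
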